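# Degree growth of Yang–Baxter maps and Veselov's integrability problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov asked whether the transfer dynamics of a rational Yang–Baxter map must be integrable. We answer this question, in the sense of algebraic entropy, for all reversible quadrirational Yang–Baxter maps on varieties of any dimension. If the map is irretractable, all its transfer maps have polynomial degree growth. In general, the transfer maps have exactly the dynamical degrees of those of a non-interacting Lyubashenko map. No Lax matrix, invariant or Poisson structure is assumed. We also settle Veselov's test case of Cremona maps of $\mathbb C\times\mathbb C$ without assuming quadrirationality.

## 1. Introduction

Let $X$ be an irreducible complex variety of dimension $d$. We may take it smooth and projective. A birational map $R(x,y)=(f_y(x),g_x(y))$ of $X\times X$ is a *reversible Yang–Baxter map* if
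$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R=\mathrm{id}.$$
Spectral parameters, if present, are counted among the coordinates of $X$. For $n\ge2$, Veselov [V1] introduced the commuting *transfer maps* of $X^n$,
$$T_i=R_{i,i+n-1}\cdots R_{i,i+1}\qquad(\text{indices mod }n).$$
For $m\in\mathbb Z^n$ put $T^m=T_1^{m_1}\cdots T_n^{m_n}$. Veselov expected "some sort of integrability" for this dynamics and called making this precise "the main challenge in this area". It is also the central question of his survey [V2].

We measure integrability by degree growth [BV]. For a birational map $\psi:(Y,H)\dashrightarrow(Y',H')$ of projectively embedded varieties, let
$$\deg_l\psi=(\psi^*H')^l\cdot H^{\dim Y-l},$$
computed on the graph, and let $\deg=\deg_1$. A self-map has *dynamical degrees* $\lambda_l(\psi)=\lim_k(\deg_l\psi^k)^{1/k}$, which are birational invariants (see [DN]). Its *algebraic entropy* is $\log\lambda_1(\psi)$.

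The map $R$ is *quadrirational*, or nondegenerate, if $f_y$ and $g_x$ are birational for general $x,y$ [ABS, E].

### Previous results

Known results on integrability assume additional structure.

- If $R$ has a Lax matrix, the transfer maps are isospectral [V1]. Under Poisson–Lie hypotheses they are symplectic (Reshetikhin and Veselov; see [V2]).
- Suris and Veselov [SV] construct a Lax matrix when $f_y$ and $g_x$ come from an action of $GL_N$.
- Quadrirational maps of $\mathbb P^1\times\mathbb P^1$ are classified in [ABS]. The resulting Yang–Baxter families are studied further in [PSTV].
- For many particular lattice equations, polynomial degree growth is derived in [RT], subject to a conjecture on cancellations.

For an arbitrary quadrirational $R$, the associated action of the finite symmetric group is conjugate to the permutation action [ESS, E]. As Veselov points out, this does not determine the transfer dynamics. I know of no earlier general theorem on its degree growth.

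### Results

There is an obvious obstruction to integrability. For any $p\in\operatorname{Bir}(X)$, Lyubashenko's map $(x,y)\mapsto(p(x),p^{-1}(y))$ is a reversible Yang–Baxter map, and $p$ may be a Hénon map. In this example $g_x$ does not depend on $x$.

Adapting a term from [ESS], call $R$ *irretractable* if $g_x$ determines a general $x$ up to finitely many choices. Precisely, $x\mapsto(g_x(w_1),\dots,g_x(w_r))$ should be generically finite for some $r$ and general $w_i$. Adler's map [V1] is an example.

**Theorem A.** *Let $R$ be an irretractable quadrirational reversible Yang–Baxter map. There is an exponent $e$, depending only on $R$, such that for every $n$*
$$\deg T^m\le C_n(1+\|m\|)^e\qquad(m\in\mathbb Z^n).$$

The next theorem says that Lyubashenko's obstruction is the only one.

**Theorem B.** *Let $R$ be any quadrirational reversible Yang–Baxter map, and let $p=g_c^{-1}$ for a very general $c\in X$. Put $v_i=nm_i-\sum_jm_j$. Then for all $n$, $m$ and $l$,*
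$$\lambda_l(T^m)=\lambda_l(p^{v_1}\times\dots\times p^{v_n}).$$

In particular $\lambda_1(T_i)=\max\{\lambda_1(p)^{n-1},\lambda_1(p^{-1})\}$. A birational map has zero entropy if and only if its inverse does, and $T_1=R$ when $n=2$. This gives the following.

**Corollary.** *For a quadrirational reversible Yang–Baxter map, the following are equivalent:*

1. *$R$ has zero algebraic entropy;*
2. *$g_c$ has zero algebraic entropy for very general $c$;*
3. *all transfer maps, for all $n$, have zero algebraic entropy.*

Veselov proposed to begin with Cremona maps of $\mathbb C\times\mathbb C$. For these no further hypothesis is needed.

**Theorem C.** *A birational reversible Yang–Baxter map on $X=\mathbb P^1$ is either the flip or quadrirational. For each $n$, its transfer maps satisfy $\deg T^m=O(1+\|m\|^2)$.*

In higher dimension the implication (1)⇒(3) fails without quadrirationality (Section 7). Our results concern degree growth. They do not assert the existence of first integrals.

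The main tool is that the derivative of every quadrirational reversible Yang–Baxter map satisfies the discrete Darboux system (Section 2). In the irretractable case this controls the dynamics modulo a finite-dimensional symmetry group (Section 4). Permutation symmetry then excludes exponential growth along that group (Section 5). Section 6 reduces the general case to the irretractable one.

## 2. The Darboux identity

In Sections 2–6, $R$ is a quadrirational reversible Yang–Baxter map.

Fix a countable algebraically closed field $K\subset\mathbb C$ over which $X$ and $R$ are defined. We enlarge it as needed so that fixed auxiliary objects are also defined over it. A point with values in an extension field is *generic* if it lies on no proper $K$-subvariety.

The map $\check R(x,y)=(g_x(y),f_y(x))$ is an involution satisfying the braid relation. It therefore defines a birational action of $\mathfrak S_N$ on $X^N$. If $\check R(x,y)=(u,v)$, involutivity and the first component of the braid relation give
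$$x=g_u(v),\qquad g_xg_y=g_ug_v.\tag{1}$$
Write $\sigma_x=g_x^{-1}$ and $x\cdot y=\sigma_x(y)$. Then (1) takes Rump's cycle set form [Ru]:
$$\check R(x,x\cdot u)=(u,u\cdot x),\qquad \sigma_{x\cdot u}\sigma_x=\sigma_{u\cdot x}\sigma_u.\tag{2}$$
By quadrirationality, $(x,u)\mapsto(u\cdot x,x\cdot u)$ is birational.

For a finite set $I$ of jointly generic points define
$$\sigma_\emptyset=\mathrm{id},\qquad\sigma_{I\cup\{y\}}=\sigma_{\sigma_I(y)}\,\sigma_I.$$
By (2), this does not depend on the order of the points. We let $\sigma_I$ act diagonally on powers of $X$.

The change of variables
$$x_j=\sigma_{\{y_1,\dots,y_{j-1}\}}(y_j),\qquad y_j=g_{x_1}\cdots g_{x_{j-1}}(x_j)\tag{3}$$
is birational. By (2), it turns the action of $\mathfrak S_N$ into permutation of the $y_j$, as in [ESS, E]. Also $\sigma_{\{y_1,\dots,y_k\}}=\sigma_{x_k}\cdots\sigma_{x_1}$. Let $a(k)$ be the degree of this self-map of $X$ for generic complex $(y_1,\dots,y_k)$.

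Define a rational tensor on $X\times X$ by
$$\theta(w,z)=(d_w\sigma_z)^{-1}\,\partial_z\sigma_z(w):\ T_zX\to T_wX.$$
For $\psi\in\operatorname{Bir}(X)$ put $(\psi^*\theta)(w,z)=(d_w\psi)^{-1}\theta(\psi w,\psi z)\,d_z\psi$. Irretractability means that $\bigcap_w\ker\theta(w,z)=0$ for general $z$.

**Lemma 1.** *For generic $y$,*
$$(\sigma_y^*\theta)(w,z)=\big[\theta(w,z)+\theta(w,y)\theta(y,z)\big]\big[1-\theta(z,y)\theta(y,z)\big]^{-1}.\tag{4}$$

*Proof.* Write $\theta^y=\sigma_y^*\theta$. Differentiate
$$(y\cdot z)\cdot(y\cdot w)=(z\cdot y)\cdot(z\cdot w)$$
in $z$, and multiply on the left by the inverse of its derivative in $w$. This gives
$$\theta^y(w,z)=\theta(w,z)+\theta^z(w,y)\theta(y,z).$$
Exchanging $y$ and $z$ gives $\theta^z(w,y)=\theta(w,y)+\theta^y(w,z)\theta(z,y)$. Substitution yields (4), provided the last bracket is invertible. It is, because the birational map $(y,z)\mapsto(z\cdot y,y\cdot z)$ has Jacobian
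$$\begin{pmatrix}d_y\sigma_z&0\\0&d_z\sigma_y\end{pmatrix}\begin{pmatrix}1&\theta(y,z)\\ \theta(z,y)&1\end{pmatrix}.\qquad\square$$

Pulling back by $\sigma_I$ shows that (4) also expresses $\theta^{I\cup\{y\}}$ in terms of $\theta^I=\sigma_I^*\theta$. This recursion is the matrix form of the discrete Darboux system [BK, DS]. For other uses of linearised Yang–Baxter maps see [BIKP].

## 3. Heights and reduction to one particle

Let $\mathcal C$ be a smooth projective complex curve, $F=\mathbb C(\mathcal C)$, and $\Omega=\overline F$. For a quasi-projective complex variety $Y\subset\mathbb P^M$ and a point $P\in Y(F')$, with $F'/F$ finite, put
$$h(P)=\deg P^*\mathcal O(1)/[F':F].$$
Complex points, called *constants*, have height zero.

*Generic constants* are complex points chosen jointly generic over a countable field of definition of everything chosen earlier. Any two such choices are conjugate under an automorphism of $\mathbb C$ over that field, so they give the same degrees and heights.

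We use three standard facts. The letter $C$ denotes a constant that may change from line to line.

**(H1)** A morphism $\Phi$ of quasi-projective varieties satisfies $h(\Phi(P))\le Ch(P)$. The same holds for a rational map over $K$ at generic points. If $\Phi$ is a surjective morphism, every $\Omega$-point $P'$ has a preimage of height at most $Ch(P')$. If a rational function $\alpha$ is algebraic over $K(\alpha_1,\dots,\alpha_s)$, then $h(\alpha(P))\le C\sum h(\alpha_i(P))$ for generic $P$.

These statements follow by stratification from the elementary height bounds for sums, products and roots of polynomials. The constants do not depend on $P$ or $\mathcal C$.

**(H2)** Let $\psi$ be a birational map of varieties of dimension $s$. By Siu's inequality [L, Theorem 2.2.15], the class $cH-\psi^*H'$ is big on the graph whenever $c>s\deg\psi$. Consequently
$$h(\psi(P))\le s\deg(\psi)\,h(P),\qquad \deg_l(\psi\chi)\le(s\deg\psi)^l\deg_l\chi,$$
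for $P$ generic over a field of definition of $\psi$, and for birational $\chi$. In particular all $\deg_l\psi$, including $\deg\psi^{-1}=\deg_{s-1}\psi$, are polynomially bounded in terms of $\deg\psi$. Conversely, $\deg\psi=h(\psi(P))$ when $P$ is the inclusion of a sufficiently general curve cut out by hyperplanes.

**(H3)** In an irreducible algebraic family of rational maps with smooth projective sources, the degree of any member that is defined is at most the generic degree. In particular, specialising constants cannot increase a height.

For a rational map $\Phi:X^N\dashrightarrow Y$ and $P\in X(F)$, define the *partial height*
$$h_j(\Phi;P)=h\big(\Phi(c_1,\dots,c_{j-1},P,c_{j+1},\dots,c_N)\big),$$
where the $c_i$ are generic constants.

**Lemma 2.** *If $(P_1,\dots,P_N)\in X^N(F)$ lies in the domain of $\Phi$, then*
$$h(\Phi(P_1,\dots,P_N))^{1/2}\le\kappa\sum_jh_j(\Phi;P_j)^{1/2},$$
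*where $\kappa$ depends only on the genus $\gamma$ of $\mathcal C$. If $\gamma=0$, then $h(\Phi(P_1,\dots,P_N))\le\sum_jh_j(\Phi;P_j)$.*

*Proof.* The map $\Phi\circ(P_1\times\dots\times P_N)$ on $\mathcal C^N$ is given by a linear system without fixed components, in a line bundle $\mathcal L$. The height in question is at most $\mathcal L\cdot\Delta$, where $\Delta$ is the diagonal. The degree $b_j$ of $\mathcal L$ on a $j$-th coordinate curve is at most $h_j(\Phi;P_j)$, by (H3).

Let $\mathcal L_{ij}$ be the restriction of $\mathcal L$ to a general coordinate surface $\mathcal C\times\mathcal C$. The Künneth formula gives
$$\mathcal L\cdot\Delta=\sum_jb_j+\sum_{i<j}(\mathcal L_{ij}\cdot\Delta-b_i-b_j).$$
We have $\mathcal L_{ij}^2\ge0$. So the projections of $\mathcal L_{ij}$ and $\Delta$ orthogonal to the two fibre classes have squares at least $-2b_ib_j$ and exactly $-2\gamma$, respectively. Their product is the term in parentheses. By the Hodge index theorem it is at most $2\sqrt{\gamma b_ib_j}$. $\square$

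**Proposition 3.** *If $a(k)$ is polynomially bounded, the conclusion of Theorem A holds.*

*Proof.* Let $\Phi:X^N\dashrightarrow X$ be one coordinate of an element of $\mathfrak S_N$, written in the variables $x_j$. We claim that
$$h_l(\Phi;P)\le CN^{c}h(P)\tag{5}$$
for all $l$ and all generic $P$, with $C$ and $c$ depending only on $R$.

Put $x_l=P$ and let the other $x_j$ be generic constants. In (3), $y_j$ is constant for $j<l$. For $j\ge l$, it is the image under $g_{x_1}\cdots g_{x_{l-1}}$ of either $P$ or $g_P(c')$, with $c'$ a generic constant. By (H1) and (H2), $h(y_j)\le CN^{c}h(P)$.

In the variables $y$ we have $\Phi=\sigma_I(y_i)$ for some $I$ and $i$. Consider its partial heights at a generic point $Q$. In the variable $y_i$, the partial height is at most $d\,a(|I|)h(Q)$. For a variable $y_j\in I$, use the symmetry of $\sigma_I$ to put that variable last:
$$\Phi=\sigma_J(y_j)\cdot\sigma_J(y_i),\qquad J=I\setminus\{y_j\}.$$
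The partial height is then at most $Ca(|J|)h(Q)$. Lemma 2 now gives (5).

Identify $X^n$ with the $n$-periodic sequences in $X$. Each $T_i$ is a product of shifts and of maps applying $\check R$ to all pairs $(j,j+1)$ with $j$ in one residue class mod $n$ [V1]. Hence each coordinate of $T^m$ is a map $\Phi$ as above, with $N\le C_n(1+\|m\|)$, evaluated on a periodic sequence.

For generic periodic data, each application of $\check R$ that affects this coordinate occurs at a generic pair. So the sequence lies in the domain of $\Phi$. Apply Lemma 2 and (5) to a very general curve in $X^n$ cut out by hyperplanes. $\square$

## 4. Growth modulo symmetries

In Sections 4 and 5, $R$ is irretractable. A *symmetry* is a map $\phi\in\operatorname{Bir}(X)$ with $\phi^*\theta=\theta$. Families of maps are algebraic and have irreducible parameter spaces.

**Lemma 4.** *There is a connected algebraic group $G$, acting rationally and faithfully on $X$ by symmetries, such that every family of symmetries containing the identity is given by a rational map to $G$.*

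*Proof.* We first bound the dimension of any finite-dimensional space of rational vector fields preserving $\theta$. Choose general points $w_1,\dots,w_d,z_0$ at which all fields in this space are regular. By irretractability, the components of the vector-valued 1-forms $\theta(w_i,\cdot)$ contain a coframe near $z_0$.

A field in our space with zero 1-jet at every $w_i$ preserves these forms. If it also vanishes at $z_0$, its flow preserves a coframe and fixes a point, so the field is zero. Thus the dimension is at most $d(d+d^2)+d$.

The rest is Ramanujam's argument [Ra]; compare [RUS]. Fix generic constants $w_1,w_2,\dots$. Define the dimension of a family $\phi_t$ as the maximum over $N$ of the generic rank of
$$t\mapsto(\phi_t(w_1),\dots,\phi_t(w_N)).$$
For families of symmetries this is bounded, because the fields $(d\phi_t)^{-1}\partial_t\phi_t$ preserve $\theta$.

Take a family $\phi_t$ of symmetries containing the identity, of maximal dimension. If $\psi_s$ is any family of symmetries containing the identity, then $\psi_s\phi_t$ and $\phi_t\psi_s$ specialise to $\phi_t$. By maximality and irreducibility, all three families have the same image closure in $X^N$ for every large $N$. They therefore have the same generic members.

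Reparametrise $\phi_t$ by this image closure, so that general members are distinct. Taking $\psi_s=\phi_s^{\pm1}$ gives a birational group law. Weil's theorem [W] then produces $G$. The last assertion follows from $\psi_s=(\psi_s\phi_t)\phi_t^{-1}$. $\square$

By [W], the action is regular on a suitable birational model of $X$.

**Lemma 5.** *There is an algebraic automorphism $\phi\mapsto\phi^+$ of $G$ such that*
$$(\phi z)\cdot(\phi w)=\phi^+(z\cdot w).$$
*If $\phi^{[k]}$ denotes the image of $\phi$ under its $k$-th iterate, then $\sigma_{\phi(I)}\,\phi=\phi^{[k]}\sigma_I$ for $|I|=k$.*

*Proof.* The equality $\phi^*\theta=\theta$ says that the families $z\mapsto\sigma_{\phi z}\phi$ and $z\mapsto\sigma_z$ have the same left logarithmic derivative. So $\phi^+=\sigma_{\phi z}\phi\sigma_z^{-1}$ is independent of $z$. By (4), $\phi^*\sigma_{\phi z}^*\theta=\sigma_z^*\theta$, so $\phi^+$ is a symmetry.

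The assignment is multiplicative, and by Lemma 4 it is an algebraic endomorphism of $G$. It is injective because $(z,w)\mapsto(w\cdot z,z\cdot w)$ is birational. Hence it is an automorphism. The last formula follows by induction on $|I|$. $\square$

**Proposition 6.** *Let $\Psi:X^r\dashrightarrow Y$ be invariant under the diagonal action of $G$. There is a constant $C$ with the following property. Let $P\in X(F)$ be generic, let $I=J\cup\{P\}$ have $k$ elements, and let $J$ and $w\in X^r$ consist of generic constants. Then*
$$h(\Psi(\sigma_Iw))\le Ck\,h(P).$$

*Proof.* For $c=(c_1,\dots,c_s)\in X^s$ put
$$E(u;c)=\big(\theta(c_i,u)\theta(u,c_j)\big)_{i,j}.$$
Choose $s$ so that the generic rank of $u\mapsto E(u;c)$ is as large as possible. Let $Z$ be a component of a general fibre of this map.

Adding two more points to $c$ does not increase the rank. So all the functions $u\mapsto\theta(z',u)\theta(u,z)$ are constant on $Z$, including those with $z'=z$. By (4), $\sigma_u^*\theta$ is constant for $u\in Z$. By Lemma 4, $\sigma_{u'}\sigma_u^{-1}\in G$ for general $u,u'\in Z$. Hence $\Psi(\sigma_uw)$ is constant on $Z$. Its coordinates are therefore algebraic over $K(w,c,E(u;c))$.

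Now take generic constants $c$ and put $u=\sigma_J(P)$. Then $\sigma_Iw=\sigma_u(\sigma_Jw)$, and $(u,\sigma_Jw,\sigma_Jc)$ is generic. By (H1) it suffices to bound the height of $E(u;\sigma_Jc)$. Use a rational trivialisation of $TX$ to regard $\theta$ as a matrix. Up to constant matrix factors, the blocks of $E(u;\sigma_Jc)$ are
$$\theta^J(c_i,P)\,\theta^J(P,c_j).\tag{6}$$

Let $B$ be the sum of the polar divisors on $\mathcal C$ of all entries of $\theta(b,P)$ and $\theta(P,b)$, where $b$ runs over $J\cup\{c_1,\dots,c_s\}$. Then $\deg B\le Ck\,h(P)$. We claim that for every $J'\subset J$ and every such $b\notin J'$:

- $\theta^{J'}(P,b)$ has entries in $H^0(B)$;
- $\theta^{J'}(b,P)=V_bQ^{-1}$, where $V_b$ has entries in $H^0(B)$, and $Q$ is independent of $b$ with entries in $H^0(2B)$.

For $J'=\emptyset$ take $Q=1$. Write $\vartheta=\theta^{J'}$ and add a point $y$ to $J'$. By (4), the new matrices are
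$$\big[\vartheta(P,b)+\vartheta(P,y)\vartheta(y,b)\big]\big[1-\vartheta(b,y)\vartheta(y,b)\big]^{-1},$$
$$V_b+\vartheta(b,y)V_y,\qquad Q-\vartheta(P,y)V_y.$$
Since $\vartheta(b,y)$ and $\vartheta(y,b)$ are constant, the claim follows by induction. Thus (6) has height $O(\deg B)$. $\square$

## 5. Proof of Theorem A

It remains to control the motion along $G$. In this section constants may depend on $\mathcal C$ and on the chosen non-constant point, but not on $k$. We write $\operatorname{poly}(k)$ for a polynomially bounded quantity. The symbol $\asymp$ denotes comparability up to positive constants, for large $k$ in the case of sequences.

### 5.1. The semi-abelian quotient

Let $U$ be the subgroup generated by the unipotent elements of the maximal connected affine subgroup of $G$. It is closed, normal and stable under $+$. By Chevalley's theorem, $S=G/U$ is an extension of an abelian variety $\mathcal A$ by a torus $\mathbb G_m^\rho$.

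Write $S$ additively, and let $\bar\phi$ be the image of $\phi\in G$. The automorphism $+$ induces an automorphism $A$ of $S$. Since $\operatorname{End}(S)$ embeds in $\operatorname{End}H_1(S,\mathbb Z)$, the map $A$ has a minimal polynomial $\chi\in\mathbb Z[t]$.

The group $S(\Omega)$ carries two seminorms. We define them on $S(F)$; they extend to $S(\Omega)$ with the usual normalisation.

- At a place $v$, properness of $\mathcal A$ gives $S(F_v)/S(\mathcal O_v)=\mathbb Z^\rho$. This defines a homomorphism $S(F)\to\operatorname{Div}(\mathcal C)^\rho$. Let $|\beta|_1$ be the $\ell^1$-norm of the image of $\beta$.
- Let $|\beta|_2^2$ be the height of the image of $\beta$ in $\mathcal A$. It comes from a positive definite quadratic form on $\operatorname{Hom}(\operatorname{Jac}\mathcal C,\mathcal A)\otimes\mathbb R$.

Both seminorms vanish on constants, and $A$ is bounded for both. In the standard compactification of $S$ as a $(\mathbb P^1)^\rho$-bundle over $\mathcal A$, the boundary is relatively ample, and its pull-back by $\beta$ has degree $|\beta|_1$. Therefore
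$$h(\beta)\asymp\eta(\beta):=|\beta|_1+|\beta|_2^2.$$
Note that $\eta(\beta+\beta')\le2\eta(\beta)+2\eta(\beta')$.

**Lemma 7.** *Let $|\cdot|$ be either seminorm, and suppose $|\beta_{k+1}-A\beta_k|=\operatorname{poly}(k)$. Then either $|\beta_k|=\operatorname{poly}(k)$, or $|\beta_k|\asymp\mu^kk^s$, where $s\ge0$ is an integer and $\mu>1$ is the modulus of a root of $\chi$.*

*Proof.* Tensor with $\mathbb Q$, divide out the null vectors, complete and complexify. The spectral projections of $A$ are polynomials in $A$, so they are bounded. On the generalised eigenspaces with eigenvalues of modulus at most $1$, the sequence is polynomially bounded.

On the sum of the other generalised eigenspaces, $A^{-k}\beta_k$ converges to a vector $\beta_\infty$, and
$$A^k\beta_\infty-\beta_k=\sum_{j\ge k}A^{k-j-1}(\beta_{j+1}-A\beta_j)$$
is polynomially bounded. The vectors $A^k\beta_\infty$ span a finite-dimensional space, where the Jordan form gives the result. $\square$

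### 5.2. The quotient controls the growth

Choose $r$ so large that $G$ has finite general stabilisers on $X^r$, and that $x\mapsto\sigma_xw$ is generically finite for general $w\in X^r$. This is possible by faithfulness and irretractability.

Choose an irreducible $\Sigma\subset X^r$ of complementary dimension transverse to a general orbit. Then $G\times\Sigma\dashrightarrow X^r$ is dominant of finite degree $q$. A general $w$ has $q$ expressions $w=n_is_i$ with $(n_i,s_i)\in G\times\Sigma$. Put $\tau(w)=\sum_i\bar n_i$. This defines a rational map $\tau:X^r\dashrightarrow S$ with
$$\tau(\phi w)=\tau(w)+q\bar\phi.\tag{7}$$

Fix a generic $P\in X(F)$ and generic constants $w\in X^r$ and $y_1,y_2,\dots$. For $k\ge1$ put
$$P_k=\sigma_{\{y_1,\dots,y_k\}}(P),\qquad W_k=\sigma_{\{P,y_1,\dots,y_{k-1}\}}(w),\qquad\beta_k=\tau(W_k).$$

**Lemma 8.** *We have $\eta(\beta_{k+1}-A\beta_k)=O(k)$ and $h(P_k)\le C\eta(\beta_k)+\operatorname{poly}(k)$.*

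*Proof.* Put $Y_k=\sigma_{\{P,y_1,\dots,y_{k-1}\}}(y_k)$, so that $W_{k+1}=\sigma_{Y_k}W_k$. By Lemma 5 and (7), the map $(y,w)\mapsto\tau(\sigma_yw)-A\tau(w)$ is $G$-invariant. Evaluating it at $(Y_k,W_k)$ and applying Proposition 6 gives the first assertion. In particular Lemma 7 applies to $\beta_k$.

Write $W_k=n_ks_k$ with $n_k\in G(\Omega)$ and $s_k\in\Sigma(\Omega)$. Put $m_k=(n_k^+)^{-1}n_{k+1}$. Each of
$$s_k,\qquad m_k,\qquad q\bar n_k-\beta_k$$
is a value at $(Y_k,W_k)$ of a fixed finitely-valued algebraic map whose set of values is $G$-invariant. The coordinates of such a map are algebraic over the field of invariants. By (H1) and Proposition 6, all three have height $O(k)$.

By (H1), choose lifts $\ell_k\in G(\Omega)$ of $\bar n_k$ with $h(\ell_k)\le C(\eta(\beta_k)+k)$. Define elements of $U(\Omega)$ by
$$u_1=n_1\ell_1^{-1},\qquad u_{j+1}=\ell_j^+m_j\ell_{j+1}^{-1}.$$
Induction gives
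$$n_k=u_1^{[k-1]}u_2^{[k-2]}\cdots u_k\,\ell_k.\tag{8}$$

For $u\in U(\Omega)$ we have $h(u^{[i]})\le Ch(u)$, uniformly in $i$. To see this, note that every element of $U$ is a product of a fixed number of exponentials of nilpotent elements of $\operatorname{Lie}U$. By (H1) these nilpotent elements can be chosen of height at most $Ch(u)$. The automorphism $+$ acts on them by a constant linear map, which preserves height.

Multiplication in $G$ satisfies $h(nn')\le C(h(n)+h(n'))$. Split (8), starting from the right, into blocks of lengths $1,2,4,\dots$. Multiply within each block along a balanced binary tree, and then multiply the blocks from left to right. The $i$-th factor from the right takes part in $O(\log(i+1))$ multiplications. Hence, for some $c$,
$$h(n_k)\le C\sum_{j=1}^k(k-j+1)^c\big(\eta(\beta_j)+j\big).$$
By Lemma 7, $\eta(\beta_j)$ is either polynomially bounded or $\asymp\mu^jj^s$ with $\mu>1$. In both cases $h(n_k)\le C\eta(\beta_k)+\operatorname{poly}(k)$. The same bound then holds for $h(W_k)$.

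Finally, $W_{k+1}$ is the image under $\sigma_{P_k}$ of a generic constant in $X^r$. The choice of $r$ and (H1) give $h(P_k)\le Ch(W_{k+1})$. Since $\eta(\beta_{k+1})\le C(\eta(\beta_k)+k)$, the lemma follows. $\square$

### 5.3. There are no expanding directions

The idea is to move $k$ particles simultaneously by a symmetry. If $A$ expands, the total effect can be made to grow exactly like $\lambda^k$. We show that it is also essentially the sum of $k$ equal one-particle effects. Lemma 7 makes these two statements incompatible.

**Proposition 9.** *All roots of $\chi$ have modulus at most $1$.*

*Proof.* Suppose not. Write $\chi=\chi_1\chi_2$, where $\chi_1$ is irreducible over $\mathbb Q$ and has a root outside the unit disc. Then $\chi_2(A)S$ is a nonzero connected subgroup killed by $\chi_1(A)$. Choose $\mathcal C$ and $\phi\in G(F)$ so that $\bar\phi$ is a non-constant point of this subgroup.

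At least one of the images of $\bar\phi$ in $\operatorname{Div}(\mathcal C)^\rho$ and $\operatorname{Hom}(\operatorname{Jac}\mathcal C,\mathcal A)$ is nonzero. A nonzero image generates a $\mathbb Q[A]$-module isomorphic to $\mathbb Q[t]/(\chi_1)$, on which $A$ is semisimple. Therefore
$$\eta(A^k\bar\phi)\asymp\lambda^k\quad\text{for some }\lambda>1.\tag{9}$$

Apply Section 5.2 to $P=\phi c_0$, with $c_0$ a generic constant. The numbers $h(P_k)$ and $|\beta_k|_i$ do not depend on the choice of generic constants.

For $y\in X^k$ put $\tau_k(y;w)=\tau(\sigma_{\{y_1,\dots,y_k\}}w)$. This is symmetric in $y$. Choose generic constants $c,a\in X^k$, $b\in X^{k-1}$ and $w,w'\in X^r$. By Lemma 5 and (7),
$$\tau_k(\phi c;\phi w)=qA^k\bar\phi+\text{constant}.\tag{10}$$

*Step 1: the test points contribute little.* The map $\tau(w)-\tau(w')$ on $X^{2r}$ is $G$-invariant. By Proposition 6, the map $\tau_k(y;w)-\tau_k(y;w')$ has partial height $O(k)$ at $y_j=\phi c_j$ for each $j$. By (H1), its partial height at each of the $r$ points $\phi w_i$ is at most $Ch(P_k)$. Lemmas 2 and 8 give
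$$\eta\big(\tau_k(\phi c;\phi w)-\tau_k(\phi c;w')\big)\le C(k^3+h(P_k))\le C\eta(\beta_k)+\operatorname{poly}(k).\tag{11}$$

*Step 2: the particles contribute additively.* Omit $w'$ from the notation. For a $(k-2)$-tuple $J$, consider the second difference
$$\delta=\tau_k(J,u,z)-\tau_k(J,u,z')-\tau_k(J,u',z)+\tau_k(J,u',z').$$
The map $\Psi(z,z',w')=\tau(\sigma_zw')-\tau(\sigma_{z'}w')$ is $G$-invariant, and
$$\delta=\Psi\big(\sigma_{J\cup\{u\}}(z,z',w')\big)-\Psi\big(\sigma_{J\cup\{u'\}}(z,z',w')\big).$$
By Proposition 6, the partial heights of $\delta$ in the variables $J,u,u'$, at a point $\phi c_j$, are $O(k)$. By the symmetry of $\tau_k$, the same holds for $z$ and $z'$. By Lemma 2, $\eta(\delta)=O(k^3)$ whenever the arguments are distinct members of the list $\phi c_j,a_j,b_j$.

Put $J_j=(\phi c_1,\dots,\phi c_{j-1},a_{j+1},\dots,a_k)$. Then
$$\tau_k(\phi c)-\tau_k(a)=\sum_{j=1}^k\big[\tau_k(J_j,\phi c_j)-\tau_k(J_j,a_j)\big].$$
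Change each $J_j$ into $b$, one entry at a time. This introduces $k(k-1)$ second differences. Hence
$$\eta\big(\tau_k(\phi c)-\Xi_k\big)=\operatorname{poly}(k),\qquad\text{where }\ \Xi_k=\sum_{j=1}^k\tau_k(b,\phi c_j).\tag{12}$$

*Step 3: the contributions do not cancel.* Put
$$\Lambda_k=\eta(k\beta_k)=k|\beta_k|_1+k^2|\beta_k|_2^2\ \ge\ k\,\eta(\beta_k).$$
Each summand of $\Xi_k$ has the same two seminorms as $\beta_k$, so $\eta(\Xi_k)\le\Lambda_k$. Specialising all $c_j$ to $c_1$ turns $\Xi_k$ into $k\,\tau_k(b,\phi c_1)$. By (H3), $\Lambda_k\le C\eta(\Xi_k)$.

Combining this with (9)–(12), we obtain
$$\lambda^k\le C\Lambda_k+\operatorname{poly}(k),\qquad\Lambda_k\le C\lambda^k+\frac Ck\Lambda_k+\operatorname{poly}(k).$$
So $\Lambda_k\asymp\lambda^k$. But by Lemma 7 and the formula for $\Lambda_k$, either $\Lambda_k$ is polynomially bounded, or $\Lambda_k\asymp\mu^kk^s$ with $s\ge1$. Both alternatives are contradictory. $\square$

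By Proposition 9 and Lemmas 7 and 8, $h(P_k)$ is polynomially bounded for every generic $P$. Take for $P$ a very general curve in $X$ cut out by hyperplanes. Then $h(P_k)=a(k)$, so $a(k)$ is polynomially bounded. Proposition 3 completes the proof of Theorem A. $\blacksquare$

## 6. Proof of Theorem B

A *word* is a composition $\sigma_{y_1}^{\pm1}\cdots\sigma_{y_k}^{\pm1}$ in which each $y_i$ is a generic complex point. Its *pattern* is the sequence of signs. The word is *balanced* if the signs sum to zero, and *generic* if the $y_i$ are jointly generic.

**Proposition 10.** *Suppose $R$ is not irretractable. There are a smooth projective birational model $\tilde X\to X$ and a surjective morphism $\pi:\tilde X\to X'$ with connected fibres $X_b$, where $X'$ is smooth projective and $\dim X'<d$, such that:*

1. *$\sigma_x$ depends only on $\pi(x)$, and $R$ induces a quadrirational reversible Yang–Baxter map on $X'$;*
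2. *the restrictions of balanced generic words to general fibres have degree bounded independently of the pattern.*

*Proof.* We construct two invariant subfields of $\mathbb C(X)$ and obtain $\pi$ from them.

**The retraction field.** Let $M_0$ be the algebraic closure in $\mathbb C(X)$ of the field generated by the coordinates of the maps $x\mapsto\sigma_x(w)$, for general $w$. The fibres of the corresponding fibration have tangent spaces $Z_z=\bigcap_w\ker\theta(w,z)$. By hypothesis, $\operatorname{trdeg}M_0<d$.

Multiply (4) on the right by $1-\theta(z,y)\theta(y,z)$. The result shows that $\sigma_y^*\theta$ kills $Z_z$. Hence $d\sigma_y$ maps $Z_z$ onto $Z_{y\cdot z}$, and words preserve $M_0$.

**The spectral field.** Let $D\subset X\times X$ be the union of those polar divisors of $\theta$ that dominate both factors. Put $D_z=\{w:(w,z)\in D\}$.

For fixed $y$, the right side of (4) differs from $\theta(w,z)$ only through functions of $w$ alone and of $z$ alone. These neither create nor remove a pole along a divisor dominating both factors. So $\psi\times\psi$ preserves $D$ for every word $\psi$. For $z$ generic over a field of definition of $\psi$, it follows that
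$$\psi^*D_z=D_{\psi^{-1}z}+E_\psi,\tag{13}$$
where the divisor $E_\psi$ is independent of $z$.

Let $K'\supset K$ be a countable algebraically closed subfield of $\mathbb C$. Call $\alpha\in\mathbb C(X)^\times$ *$K'$-special of length $s$* if
$$\operatorname{div}\alpha=\sum_{j=1}^s(D_{z_j}-D_{z'_j}),$$
where each $z_j$ and each $z'_j$ is generic over $K'$. Let $L(K')$ be the algebraic closure in $\mathbb C(X)$ of the field generated by these functions. It decreases as $K'$ grows. By transcendence degree, we may enlarge $K$ so that $L(K')=L$ is independent of $K'$.

If the word $\psi$ is defined over $K'$, then (13) shows that $\alpha\circ\psi$ is again $K'$-special of length $s$. So words preserve $L$.

We also need the following fact.

$(*)$ *For generic $z$, some nonzero element of $L$ vanishes along every component of $D_z$.*

For a component $Z$ of $D_z$, the set $\{z':Z\subset D_{z'}\}$ is closed and proper. Choose a smooth irreducible projective curve through $z$ contained in none of these sets. All but countably many of its points are generic. In a very ample linear system on this curve, take a very general member $\sum z_j$ through $z$ and a very general member $\sum z'_j$. Then $\sum D_{z_j}$ and $\sum D_{z'_j}$ are linearly equivalent, and the latter contains no component of $D_z$. This proves $(*)$.

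**The fibration.** We distinguish two cases.

- *Case I:* $\operatorname{trdeg}LM_0=d$. Put $M=M_0$.
- *Case II:* $\operatorname{trdeg}LM_0<d$. Let $M$ be the algebraic closure of $LM_0$ in $\mathbb C(X)$.

Let $\pi$ be a fibration with $\mathbb C(X')=M$. Since $M\supset M_0$, the map $\sigma_x$ depends only on $\pi(x)$. Since words preserve $M$, the map $(x,y)\mapsto(x,x\cdot y)$ descends to $X'\times X'$.

The descended map is birational. Indeed, an automorphism of a function field that maps a relatively algebraically closed subfield into itself maps it onto itself, by transcendence degree. By (2), $R$ and $(x,y)\mapsto(f_y(x),y)$ also descend, and they are birational for the same reason. This proves (1).

**Boundedness in Case I.** Choose one generic word of each pattern, all defined over a countable field $K'$. Choose a transcendence basis $\alpha_i$ of $L$ consisting of $K'$-special functions. Let $P$ be a very general curve cut out by hyperplanes in a very general fibre $X_b$.

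The field $\mathbb C(X)$ is algebraic over $M(\alpha_1,\alpha_2,\dots)$, and $\pi(\psi P)$ is constant. By (H1),
$$\deg(\psi|_{X_b})=h(\psi P)\le C\sum_ih\big((\alpha_i\circ\psi)(P)\big),$$
with $C$ independent of $\psi$. The functions $\alpha_i\circ\psi$ are special of fixed lengths, and the divisors $D_z$ are algebraically equivalent to one another. So the right side is bounded.

**Boundedness in Case II.** Let $\mathcal V(K')$ be the $M$-span of the vector fields $\theta(\cdot,z)\xi$, where $z$ is generic over $K'$ and $\xi\in T_zX$. Their poles on $X$ are bounded by $\nu D_z+D_0$, for a fixed integer $\nu$ and a fixed divisor $D_0$.

Since $L\subset M$, fact $(*)$ shows that the strict transform of $D_z$ misses the generic fibre of $\pi$. The exceptional part of the pull-back of $D_z$ is bounded independently of $z$. Thus all these fields restrict to sections of one coherent sheaf on the generic fibre, which is projective over $M$. Hence $\mathcal V(K')$ has finite dimension over $M$.

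Enlarge $K$ so that $\mathcal V(K')=\mathcal V$ is independent of $K'$ and has a basis defined over $K$. By (4), $\sigma_y^*\mathcal V\subset\mathcal V$ for generic $y$. Equality holds by dimension. By the chain rule, the logarithmic derivatives $(d\psi_t)^{-1}\partial_t\psi_t$ of a generic word $\psi_t$ with respect to its parameters lie in $\mathcal V$.

Fix a generic $b$ and a Zariski dense sequence $w_1,w_2,\dots$ in $X_b$ consisting of generic points of $X$. For a pattern $\epsilon$, let $Z_{\epsilon,N}\subset X^N$ be the closure of the image of
$$t\mapsto(\psi_t(w_1),\dots,\psi_t(w_N)).$$
It is irreducible. Functions in $M$ are constant on $X_b$, so the differential of this map has generic rank at most $\dim_M\mathcal V$. Therefore $\dim Z_{\epsilon,N}\le\dim_M\mathcal V$.

Choose a balanced pattern $\epsilon_0$ and an integer $N_0$ that maximise this dimension. Let $\epsilon$ be any balanced pattern, and let $\epsilon\epsilon_0$ be the concatenation. Making all letters in the $\epsilon$-part equal shows that $Z_{\epsilon\epsilon_0,N}\supset Z_{\epsilon_0,N}$. For $N\ge N_0$, maximality forces equality.

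Now take words of patterns $\epsilon\epsilon_0$ and $\epsilon_0$ that are generic over the algebraic closure of $K(w_1,w_2,\dots)$. Their sequences of values at the $w_j$ satisfy the same algebraic relations over this field. So the sequences are conjugate under an automorphism of $\mathbb C$ fixing it. Thus a generic word of pattern $\epsilon\epsilon_0$ agrees at all $w_j$, and hence on $X_b$, with a generic word of pattern $\epsilon_0$. In particular their degrees on $X_b$ agree.

A generic word of pattern $\epsilon$ is a specialisation of one of pattern $\epsilon\epsilon_0$. So (2) follows from (H3). $\square$

We use the product formula of Dinh and Nguyên [DN, Theorem 1.1]. Suppose a dominant rational self-map $\Phi$ of a projective manifold preserves a fibration $\pi$ and induces $\Phi'$ on its base. Then
$$\lambda_l(\Phi)=\max_j\lambda_j(\Phi')\,\lambda_{l-j}(\Phi\mid\pi),\tag{14}$$
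where $\lambda_i(\Phi\mid\pi)=\lim_k\deg_i(\Phi^k|_{\pi^{-1}(b)})^{1/k}$ for very general $b$.

*Proof of Theorem B.* Put $\Pi=p^{v_1}\times\dots\times p^{v_n}$.

If $R$ is irretractable, then $\deg p^k\le a(k)$ by (H3). By Section 5 and (H2), all dynamical degrees of $T^m$ and $\Pi$ equal $1$.

Otherwise take $\pi$ from Proposition 10. Both maps preserve the fibration $\pi^{\times n}$. By induction on dimension, the induced maps on $(X')^n$ have equal dynamical degrees. By (14), it remains to compare the relative degrees.

By (2), $R(x,y)=(\sigma_u(x),u)$ with $u=\sigma_x^{-1}(y)$. So $R_{ij}$ applies one positive letter to coordinate $i$ and one negative letter to coordinate $j$. By Proposition 10(1), these letters depend only on the base point. Hence on a very general fibre,
$$T^{km}=\psi_{1,k}\times\dots\times\psi_{n,k},$$
where $\psi_{i,k}$ is a word whose signs sum to
$$k\Big((n-1)m_i-\sum_{j\ne i}m_j\Big)=kv_i.$$

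The words $\psi_{i,k}p^{-kv_i}$ and their inverses are balanced. Each of their letters $\sigma_y^{\pm1}$ is applied to a fibre $X_b$ with $(y,b)$ generic in $X\times X'$. Their restrictions to the relevant fibres are therefore well-defined specialisations of restrictions of generic words. By (H3) and Proposition 10(2), they have bounded degree.

Thus, on the chosen fibre, $T^{km}=\Theta_k\Pi^k$, where $\Theta_k$ and $\Theta_k^{-1}$ are maps between fibres with degrees bounded independently of $k$. By (H2), the restrictions of $T^{km}$ and $\Pi^k$ have comparable $\deg_l$ for every $l$. So the relative dynamical degrees agree. $\blacksquare$

## 7. Without quadrirationality

*Proof of Theorem C.* Relations (1) hold without quadrirationality.

Suppose first that $g_x(y)=g(x)$ is independent of $y$. Then (1) gives $g(g(x))=x$ and $g(x)=g(g(x))$. So $\check R(x,y)=(x,s_x(y))$, where $s_x$ is an involution. The middle component of the braid relation reads $s_x^2=s_x$. Hence $\check R=\mathrm{id}$, and $R$ is the flip.

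Suppose next that $g_x$ has degree $\delta\ge2$. Put $G_N=g_{x_1}\cdots g_{x_N}$ and $y_j=G_{j-1}(x_j)$. The $y_j$ are algebraically independent, and $x_1,\dots,x_j$ are algebraic over $\mathbb C(y_1,\dots,y_j)$. By (1), the action of $\mathfrak S_N$ on $\mathbb C(x_1,\dots,x_N)$ permutes the $y_j$ and fixes $G_N$.

We claim that all branch values of every $G_k$ are constant. Otherwise, apply permutations taking $\{1,\dots,k\}$ to $\lfloor N/k\rfloor$ disjoint blocks. This gives left composition factors of $G_N$ of degree $\delta^k$, each with a non-constant branch value algebraic over its own block of variables. These values are distinct. Each contributes at least $\delta^{N-k}$ to the ramification of $G_N$. For large $N$ this exceeds the Riemann–Hurwitz total $2\delta^N-2$, which proves the claim.

Let $B\subset\mathbb P^1(\mathbb C)$ be the union of the branch sets of all the $G_k$. Then $|B|\ge2$ and $g_x(B)\subset B$. By Riemann's existence theorem, $g_x=\gamma\circ\mu$, where $\gamma$ is defined over $\mathbb C$ and $\mu$ is a Möbius map over $\overline{\mathbb C(x)}$. The set $\mu(B)\subset\gamma^{-1}(B)$ consists of constants.

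- If $|B|\ge3$, then $\mu$ is defined over $\mathbb C$, so $g_x=g$ is independent of $x$. The identity $x=g(f_y(x))$ contradicts $\delta\ge2$.
- If $|B|=2$, normalise $B=\{0,\infty\}$. Then $g_x$ is totally ramified over $B$ and $g_x^{-1}(B)=B$. So $g_x(y)=c(x)y^{\pm\delta}$. It follows that $y_3/y_4=(x_3/g_{x_3}(x_4))^{\delta^2}$ is a $\delta^2$-th power in $\mathbb C(x_1,\dots,x_4)$. Its conjugate $y_1/y_2=x_1/(c(x_1)x_2^{\pm\delta})$ is not such a power, a contradiction.

So $g_x$ is Möbius unless $R$ is the flip. Applying this to $R_{21}$ gives the same conclusion for $f_y$.

For the degree bound, the flip is trivial. In the quadrirational case all words are Möbius maps, so they preserve height. Repeat the proof of Proposition 3 with $\mathcal C$ a general coordinate line of $(\mathbb P^1)^n$, using the genus zero form of Lemma 2. The $y_j$ have height $O(1)$, the partial heights in (5) are $O(N)$, and the coordinates of $T^m$ have height $O(N^2)$. $\blacksquare$

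**A degenerate example.** Let $X=\mathbb A^1\times\mathbb A^2$. For $a,b\in\mathbb A^1$ define a shear of $\mathbb A^2$ by
$$\phi_{ab}(s,t)=(s,t)+(a-b)\big(t-(a+b)s\big)^2\,(1,a+b).$$
Then $\phi_{ba}=\phi_{ab}^{-1}$. Put
$$R(a,u;b,v)=(b,\phi_{ba}u;\ a,\phi_{ab}v).$$
On triples $(a,u;b,v;c,w)$, the two maps $\check R_{12}$ and $\check R_{23}$ fix $a,b,c$ and act as adjacent transpositions on $(u,\phi_{ab}v,\phi_{ab}\phi_{bc}w)$. So $R$ is a reversible Yang–Baxter map. It satisfies $R^2=\mathrm{id}$.

For $n=3$, the map $T_1^3$ fixes $a,b,c$ and acts on $v$ by $\phi_{bc}\phi_{ca}\phi_{ab}$. For general $a,b,c$, this is a product of three quadratic shears in distinct directions, so its $k$-th iterate has degree $8^k$. Thus $R$ has zero entropy while $T_1$ has positive entropy. Quadrirationality cannot be omitted from the Corollary.
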